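\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,top=3cm,left=3cm,right=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\SN}{\mathcal{SN}}
\newcommand{\Mwf}{\mathcal{M}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\dfrak}{\mathfrak{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

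\title[Strong measure zero in Polish groups]{On the strong measure zero ideal of a Polish group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E17, 03E15, 22A05, 54H11}
\keywords{Strong measure zero sets, Polish groups, Galvin--Mycielski--Solovay theorem, cardinal invariants}

\begin{document}

\begin{abstract}
Let $\SN(G)$ be the strong measure zero ideal of a Polish group $G$. We prove the conjecture of Hru\v{s}\'ak and Zapletal that, under CH, the Galvin--Mycielski--Solovay characterization of $\SN(G)$ holds exactly when $G$ is locally compact. Under CH, in every other Polish group, the sets that can be translated off each meager set do not even form an ideal. In ZFC, we show that every Polish group that is not locally compact has a closed subset that maps uniformly continuously onto the Baire space. This determines $\non(\SN(G))$ and the Miller--Stepr\=ans covering number for all uncountable Polish groups.
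\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

This paper concerns the ideal of strong measure zero sets when the real line is replaced by an arbitrary Polish group $G$. A set $A\subseteq G$ has \emph{strong measure zero} if, for every sequence $\la U_n:n<\omega\ra$ of neighborhoods of the identity, there are $g_n\in G$ with $A\subseteq\bigcup_n g_nU_n$. These sets form a $\sigma$-ideal $\SN(G)$. When $G$ is uncountable it has the four usual cardinal characteristics $\add$, $\cov$, $\non$ and $\cof$.

The classical ideal $\SN:=\SN(2^\omega)$ has been studied in depth. Yorioka \cite{Yor} and Cardona \cite{Car} described its cofinality, under suitable hypotheses, by higher dominating numbers. Cardona separated three of its characteristics in the same paper, and Brendle, Cardona and Mej\'ia \cite{BCM} separated all four. One of the basic facts about $\SN$ is its description by translations of meager sets. To state it, let $\Mwf$ be the meager ideal and put
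\begin{align*}
\Mwf^*(G)&:=\{A\subseteq G: AM\neq G\text{ for every meager }M\subseteq G\},\\
\cov_G&:=\min\{|A|: AC=G\text{ for some closed nowhere dense }C\subseteq G\}.
\end{align*}
Thus $A\in\Mwf^*(G)$ iff every meager set is disjoint from a left translate of $A$. The cardinal $\cov_G$, defined for uncountable $G$, is due to Miller and Stepr\=ans \cite{MS}. The following is known; see \cite{HZi} for a survey.
\begin{enumerate}[({S}1)]
\item (Prikry) $\Mwf^*(G)\subseteq\SN(G)$.
\item (Galvin, Mycielski and Solovay \cite{GMS} for $\mathbb R$; Kysiak \cite{Kys} and Fremlin \cite[\S534]{Fre}) If $G$ is locally compact, then $\Mwf^*(G)=\SN(G)$.
\item Under CH, $\Mwf^*(G)\neq\SN(G)$ for $G=\mathbb Z^\omega$ (Hru\v{s}\'ak, Wohofsky and Zindulka \cite{HWZ}). The same holds if $G$ is not locally compact and either has a bi-invariant metric or is a closed subgroup of $S_\infty$ (Hru\v{s}\'ak and Zapletal \cite{HZa}).
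\item If $G$ is not locally compact and has a \emph{complete} left-invariant metric, then $\cov_G=\cov(\Mwf)$ (Dobrowolski and Marciszewski \cite{DM}) and $\non(\SN(G))=\cov(\Mwf)$ (\cite{HWZ}).
\end{enumerate}

Some hypothesis beyond ZFC is needed in (S3). Borel's Conjecture is consistent \cite{Lav}, and by \cite{Carl} it implies that $\Mwf^*(G)$ and $\SN(G)$ both consist of the countable sets. The expected converse of (S2) therefore takes the following form.

\begin{conjecture}[Hru\v{s}\'ak and Zapletal \cite{HZa}]\label{conj}
Assume CH. A Polish group $G$ satisfies $\Mwf^*(G)=\SN(G)$ iff it is locally compact.
\end{conjecture}

Our first main result proves the conjecture in two stronger forms.

\begin{mainthm}[Theorems \ref{thmGMS} and \ref{thmideal}]\label{mainA}
Let $G$ be a Polish group that is not locally compact.
\begin{enumerate}[(i)]
\item If $\cov(\Mwf)=\dfrak$, then there are $A\in\SN(G)$ and a closed nowhere dense set $C$ with $AC=G$.
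\item If $\cov(\Mwf)=\cfrak$, then there are $A_0,A_1\in\Mwf^*(G)$ with $A_0\cup A_1\notin\Mwf^*(G)$.
\end{enumerate}
\end{mainthm}

By (ii), the theorem of Galvin, Mycielski and Solovay cannot be rescued in any of these groups by replacing $\SN(G)$ with a smaller ideal. It is a category counterpart of the theorem of Bartoszy\'nski and Shelah \cite{BS} that, under CH, the strongly meager sets do not form an ideal.

Our second main result is a theorem of ZFC. It removes the completeness assumption from (S4), an assumption that fails for $S_\infty$, for the unitary group of $\ell^2$ and for the homeomorphism group of $[0,1]$.

\begin{mainthm}[Theorems \ref{thmBaire} and \ref{thmcard}]\label{mainB}
Let $G$ be an uncountable Polish group.
\begin{enumerate}[(i)]
\item If $G$ is not locally compact, then there are a closed set $X\subseteq G$ and a homeomorphism $X\to\omega^\omega$ that is uniformly continuous for the left uniformity. Moreover,
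\[\non(\SN(G))=\cov_G=\cov(\Mwf)\quad\text{and}\quad\non(\Mwf)\leq\cov(\SN(G)).\]
\item If $G$ is locally compact, then
\[\non(\SN(G))=\cov_G=\non(\SN)\quad\text{and}\quad\cov(\SN(G))=\cov(\SN).\]
\end{enumerate}
\end{mainthm}

Part (ii) is essentially known (see \cite{HWZ}) and is included to complete the picture. Each of $\cov(\Mwf)<\non(\SN)$ \cite{GJS} and $\cov(\SN)<\add(\Mwf)$ \cite{Paw} is consistent, so the uniformity and the covering number can each detect local compactness.

We draw two further consequences. A Polish group has the small ball property, or is $o$-bounded, only if it is locally compact (Corollary \ref{corsbp}). Also, Yorioka's question whether ZFC proves $\aleph_1<\cof(\SN)$ (see \cite[Question 6.2]{CRS}) has a positive answer when $2^\omega$ is replaced by any Polish group that is not locally compact (Corollary \ref{corcof}).

In a general Polish group the left and right uniformities differ, and neither need be complete. We deal with this in three steps.
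\begin{enumerate}[({P}1)]
\item If $G$ is not locally compact, every nonempty open set contains a sequence that is separated in both uniformities at once. A tree of such sequences gives Theorem \ref{mainA}(i).
\item We build a closed nowhere dense set $C$ such that each meager set is relatively meager in $wC$ for all $w$ outside a $\sigma$-compact set. This gives Theorem \ref{mainA}(ii).
\item Conjugation by $b$ and by $b^{-1}$ cannot both make a neighborhood almost totally bounded. We use this to construct the points of $X$ as products of two factors, each of which converges for its own reasons. This gives Theorem \ref{mainB}.
\end{enumerate}
The plan of refuting $\Mwf^*(G)=\SN(G)$ by a recursion over the translates of one closed nowhere dense set comes from \cite{HWZ,HZa}. The passage from the Baire space to $\cov(\Mwf)$ goes back to Fremlin and Miller \cite{FM}.

Section \ref{SecPre} fixes notation and proves the first assertion of (P1). Theorem \ref{mainA} is proved in Section \ref{SecGMS} and Theorem \ref{mainB} in Section \ref{SecBaire}; these two sections are independent. Section \ref{SecQ} lists some questions.

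\section{Preliminaries}\label{SecPre}

Throughout, $G$ is a Polish group and $d$ is a compatible left-invariant metric on $G$. Put
\[d^*(x,y):=d(x^{-1},y^{-1}),\qquad D:=d+d^*.\]
The metric $d^*$ is right-invariant, and $D$ is a compatible complete metric \cite[\S1.2]{BK}. We write $B(x,r)$ for the open $d$-ball and $B(r):=B(1,r)$, so $B(x,r)=xB(r)$. \emph{Metric notions refer to $d$ unless another metric is named.}

A subset of a metric space has strong measure zero if, for any positive reals $\varepsilon_n$, it is covered by a sequence of balls of radii $\varepsilon_n$. For $(G,d)$ this gives $\SN(G)$. Uniformly continuous maps preserve strong measure zero.

A sequence is \emph{$r$-separated} if terms with different indices are at distance at least $r$, and \emph{separated} if this holds for some $r>0$. Every sequence in a metric space has a Cauchy subsequence or a separated subsequence. A set $S\subseteq G$ is \emph{$r$-bounded} if $S\subseteq FB(r)$ for some finite $F\subseteq G$. Otherwise $S$ contains an infinite $r$-separated sequence.

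\begin{fact}\label{factlc}
If $G$ is not locally compact, then every neighborhood of $1$ fails to be $r$-bounded for all small $r$, and every $\sigma$-compact subset of $G$ is meager.
\end{fact}

\begin{proof}
Suppose that a symmetric neighborhood $U$ is totally bounded for $d$. Then it is totally bounded for $d^*$, hence for $D$, so its closure is compact. For the second assertion, compact sets have empty interior.
\end{proof}

Write $x\neq^*y$ if $x(n)\neq y(n)$ for all but finitely many $n$.

\begin{fact}[{\cite[Thms.~2.4.1 and 2.4.7]{BJ}}]\label{factEd}
$\cov(\Mwf)$ is the least size of a set $F\subseteq\omega^\omega$ such that $\forall y\in\omega^\omega\,\exists x\in F\,(x\neq^*y)$. Dually, $\non(\Mwf)$ is the least size of a set $F\subseteq\omega^\omega$ such that no $x\in\omega^\omega$ satisfies $x\neq^*y$ for all $y\in F$.
\end{fact}

We also use that no nonempty Polish space is the union of fewer than $\cov(\Mwf)$ meager subsets. The next lemma is standard; part (c) is Prikry's argument for (S1).

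\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item In a separable metric space, every set of size ${<}\cov(\Mwf)$ has strong measure zero.
\item A homeomorphic copy of $2^\omega$ in a metric space does not have strong measure zero.
\item If $A\subseteq G$ and $A\notin\SN(G)$, then $AC=G$ for some closed nowhere dense $C$. Hence $\cov(\Mwf)\leq\cov_G\leq\non(\SN(G))$ for uncountable $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (c), let $\{q_i:i<\omega\}$ be dense.

(a) Given radii $\varepsilon_n$, assign to each point $x$ a function $f_x$ such that $x$ is within $\varepsilon_n$ of $q_{f_x(n)}$. By Fact \ref{factEd}, some $y$ agrees somewhere with every $f_x$. Use the centers $q_{y(n)}$.

(b) The set carries a nonatomic Borel probability measure. By compactness there is $\varepsilon_n>0$ such that all balls of radius $\varepsilon_n$ have measure less than $2^{-n-2}$.

(c) Let the open neighborhoods $U_n$ witness $A\notin\SN(G)$, and let $E:=G\smallsetminus\bigcup_nq_nU_n$. Then $A$ meets $zE$ for every $z\in G$, that is, $AE^{-1}=G$.
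\end{proof}

A separated sequence may be Cauchy for $d^*$, as happens in $S_\infty$. The following lemma overcomes this.

\begin{lemma}\label{twosided}
If $G$ is not locally compact, then every nonempty open set contains an infinite sequence that is separated for both $d$ and $d^*$.
\end{lemma}

\begin{proof}
Translations on either side are uniformly continuous for both metrics, and so are their inverses. Hence it suffices to consider a neighborhood $U$ of $1$. Take a symmetric neighborhood $V$ with $V^2\subseteq U$ and, by Fact \ref{factlc}, an $\varepsilon$-separated sequence $\la x_k:k<\omega\ra$ in $V$. We are done if it has a $d^*$-separated subsequence. So we may assume that $\la x_k^{-1}:k<\omega\ra$ is $d$-Cauchy.

For each $k$, the sequence $\la x_j^{-1}x_k:j<\omega\ra$ is then $d$-Cauchy. Let $\xi_k$ be its limit in the metric completion of $(G,d)$. By left invariance, $d(\xi_k,\xi_l)=d(x_k,x_l)\geq\varepsilon$ for $k\neq l$.

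Let $F\subseteq G$ be finite, and choose $k$ with $d(\xi_k,F)\geq\varepsilon/2$. For all large $j$, the element $b:=x_j^{-1}x_k\in U$ satisfies $d(b,F)\geq\varepsilon/3$. The inverses $x_k^{-1}x_j$ $(j<\omega)$ are $\varepsilon$-separated, so also $d(b^{-1},F)\geq\varepsilon/3$ for all large $j$. Now choose $b_n$ recursively by applying this to $F=\{b_i,b_i^{-1}:i<n\}$.
\end{proof}

\section{Translations of meager sets}\label{SecGMS}

We now prove Theorem \ref{mainA}. \emph{In this section $G$ is not locally compact.} In particular, it has no isolated points.

Using Lemma \ref{twosided}, choose recursively nonempty open sets $O_t\subseteq G$ and reals $r_t>0$, for $t\in\omega^{<\omega}$, such that $O_\emptyset=G$ and
\begin{enumerate}[(I)]
\item the closure of $O_{t\cat k}$ is contained in $O_t$ and has $D$-diameter at most $2^{-|t|-k}$;
\item for $k\neq l$, the sets $O_{t\cat k}$ and $O_{t\cat l}$ are at distance at least $r_t$, both for $d$ and for $d^*$.
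\end{enumerate}
For $e\in\omega^\omega$ let $x_e$ be the unique point of $\bigcap_nO_{e\res n}$. Note that $r_{e\res n}\to0$. For $f\colon\omega^{<\omega}\to\omega$ put
\[Z_f:=\{e\in\omega^\omega:\forall n\ (e(n)\geq f(e\res n))\}.\]
This is a nonempty closed set.

\begin{lemma}\label{lemholes}
There is a closed nowhere dense $E\subseteq G$ such that, for every $z\in G$, there is $f\colon\omega^{<\omega}\to\omega$ with $\{x_e:e\in Z_f\}\subseteq zE$.
\end{lemma}

\begin{proof}
Let $\{q_j:j<\omega\}$ be dense in $G$, and enumerate $\omega^{<\omega}\times\omega$ in order type $\omega$. By (II), for any $t,i,j$ there is at most one $k$ with $d^*(q_iq_j,O_{t\cat k})<r_t/2$. Call it $k(t,i,j)$ when it exists. Choose $\varepsilon_j>0$ such that $2\varepsilon_j\leq r_\emptyset$ and, for each of the first $j$ pairs $(t,i)$,
\begin{enumerate}[(1)]
\item $d^*(q_iq_ju,q_iq_j)<r_t/4$ for all $u\in B(\varepsilon_j)$;
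\item $2\varepsilon_j\leq r_{t\cat k(t,i,j)}$, if $k(t,i,j)$ exists.
\end{enumerate}
Let $E:=G\smallsetminus\bigcup_jB(q_j,\varepsilon_j)$.

Fix $z\in G$. Say that $t$ is \emph{safe} if $O_t\cap B(zq_j,\varepsilon_j)=\emptyset$ for all $j$ with $2\varepsilon_j>r_t$. The empty sequence is safe.

\begin{claim}
If $t$ is safe, then $t\cat k$ is safe for all but finitely many $k$.
\end{claim}

\begin{proof}
Choose $i$ with $d^*(z,q_i)<r_t/4$, and $j_0$ such that $(t,i)$ is among the first $j_0$ pairs. Suppose that $j$ witnesses that $t\cat k$ is not safe. So $2\varepsilon_j>r_{t\cat k}$, and $zq_ju\in O_{t\cat k}$ for some $u\in B(\varepsilon_j)$. Since $t$ is safe, $2\varepsilon_j\leq r_t$. By (II) for $d$, the same $j$ is then a witness for no other $k$.

It remains to see that $j<j_0$. Otherwise, (1) and the right invariance of $d^*$ give
\[d^*(zq_ju,q_iq_j)\leq d^*(z,q_i)+d^*(q_iq_ju,q_iq_j)<r_t/2.\]
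Thus $k=k(t,i,j)$, which contradicts (2).
\end{proof}

Choose $f$ such that $t\cat k$ is safe whenever $t$ is safe and $k\geq f(t)$. If $e\in Z_f$, then all $e\res n$ are safe. Since $r_{e\res n}\to0$, the point $x_e$ lies in no $B(zq_j,\varepsilon_j)$. That is, $x_e\in zE$.
\end{proof}

The next result is Theorem \ref{mainA}(i). Together with (S2), it proves Conjecture \ref{conj}.

\begin{theorem}\label{thmGMS}
Assume $\cov(\Mwf)=\dfrak$. There are $A\subseteq G$ and a closed nowhere dense $C\subseteq G$ such that $AC=G$ and $A$ has strong measure zero for $D$. In particular, $A,A^{-1}\in\SN(G)$.
\end{theorem}

\begin{proof}
Let $\{f_\alpha:\alpha<\dfrak\}$ be cofinal in the set of functions $\omega^{<\omega}\to\omega$, and let $\{h_\alpha:\alpha<\dfrak\}$ be cofinal in $\omega^\omega$, both for the pointwise order. Let $\la s_n:n<\omega\ra$ list each member of $\omega^{<\omega}$ infinitely often. For $\beta<\dfrak$ put
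\[t^\beta_n:=s_n\cat(h_\beta(n)+n),\qquad W_\beta:=\{e\in\omega^\omega:\exists n\ (t^\beta_n\subseteq e)\}.\]
For every $f$, the set $W_\beta\cap Z_f$ is open and dense in $Z_f$. Indeed, if $s$ extends to a member of $Z_f$, then so does $t_n^\beta$ whenever $s_n=s$ and $n\geq f(s)$. Since $\cov(\Mwf)=\dfrak$, for each $\alpha<\dfrak$ we can pick
\[e_\alpha\in Z_{f_\alpha}\cap\bigcap_{\beta\leq\alpha}W_\beta.\]
Let $A:=\{x_{e_\alpha}:\alpha<\dfrak\}$, and let $E$ be given by Lemma \ref{lemholes}. Every $Z_f$ contains some $e_\alpha$, so $A$ meets every $zE$. Hence $AC=G$ for $C:=E^{-1}$.

Given positive reals $\varepsilon_n$, choose $\beta$ with $2^{-h_\beta(n)}<\varepsilon_{2n}$ for all $n$. By (I), the set $O_{t_n^\beta}$ has $D$-diameter less than $\varepsilon_{2n}$, and these sets cover $\{x_{e_\alpha}:\alpha\geq\beta\}$. The rest of $A$ has size ${<}\cov(\Mwf)$. By Lemma \ref{basic}(a), it is covered by $D$-balls of radii $\varepsilon_{2n+1}$.
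\end{proof}

For Theorem \ref{mainA}(ii) we need a nowhere dense set with a different property.

\begin{lemma}\label{lemrigid}
There is a nonempty closed nowhere dense $C\subseteq G$ such that, for every meager $M\subseteq G$, there is a $\sigma$-compact $K\subseteq G$ for which $M\cap wC$ is meager in $wC$ whenever $w\notin K$.
\end{lemma}

\begin{proof}
\emph{Step 1: the set $C$.} Choose recursively reals $\varepsilon_0>\varepsilon_1>\cdots$ tending to $0$ and copies $Y_J\subseteq B(\varepsilon_J/2)$ of $2^\omega$ such that
\begin{equation}\label{thick}
\text{no left translate of $Y_J$ is covered by balls of radii $2\varepsilon_j$ $(j>J)$.}
\end{equation}
This is possible by Lemma \ref{basic}(b) and left invariance: each $Y_J$ imposes a positive upper bound on each later $\varepsilon_j$.

Let $\{q_j:j\geq1\}$ be dense in $G$, and put $H_j:=\{x:D(x,q_j)\leq\varepsilon_j\}$. Call a point \emph{good} if it belongs to no $H_j$ and to only finitely many of the balls $B(q_j,2\varepsilon_j)$. Since $H_j\subseteq B(q_j,2\varepsilon_j)$, \eqref{thick} yields:
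\begin{equation}\label{good}
\text{if $xY_J$ misses $H_1,\dots,H_J$, then it contains a good point.}
\end{equation}
Let $C$ be the closure of the set of good points. It is nonempty by \eqref{good} for $J=0$. It is nowhere dense because it contains no $q_j$.

\smallskip
\emph{Step 2: a reduction.} It suffices to treat closed nowhere dense $M$. For an open set $O$ meeting $C$, consider the closed set
\[S_O:=\{w\in G:w(C\cap O)\subseteq M\}.\]
We show that $S_O$ is locally compact, hence $\sigma$-compact. Then $K:=\bigcup_OS_O$, with $O$ ranging over the members of a countable base that meet $C$, is as required.

Suppose that some $w\in S_O$ has no compact neighborhood in $S_O$. Replacing $M$ by $w^{-1}M$, we may assume $w=1$. We will find a ball $N$ in which $M$ is dense, a contradiction.

\smallskip
\emph{Step 3: the ball $N$.} Fix a good point $c\in O$. For large $J$, the ball $B(c,\varepsilon_J)$ is contained in $O$ and misses $H_1,\dots,H_J$. For those $j\leq J$ with $d(c,q_j)\geq2\varepsilon_j$ this follows from the triangle inequality, and for the finitely many other $j$ we use that $H_j$ is closed. Fix such a $J$ and put $Y:=cY_J$.

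By compactness, there is a closed neighborhood $V$ of $1$ with $V^{-1}Y\subseteq B(c,\varepsilon_J/2)$. Choose $w_k\in S_O\cap V$ $(k<\omega)$ with no convergent subsequence. By \eqref{thick} there are $y_k\in Y$ such that
\begin{equation}\label{far}
d(w_k^{-1}y_k,q_j)\geq2\varepsilon_j\quad\text{for all }j>J.
\end{equation}
Passing to a subsequence, assume $y_k\to y\in Y$. The sequence $\la w_k^{-1}y:k<\omega\ra$ has no convergent subsequence and $D$ is complete, so we may also assume that it is $\delta$-separated for $D$, for some $\delta>0$.

Choose $J'\geq J$ with $\varepsilon_{J'}<\delta/4$, and let $N:=B(y,\varepsilon_{J'}/2)$. We may assume that all $y_k$ lie in $N$. Then, for every $k$,
\begin{equation}\label{miss}
\text{$w_k^{-1}N$ is contained in $O$ and misses $H_1,\dots,H_{J'}$.}
\end{equation}
Indeed, $w_k^{-1}N\subseteq B(c,\varepsilon_J)$, which takes care of $O$ and of $j\leq J$. For $J<j\leq J'$ and $x\in N$ we have $d(x,y_k)<\varepsilon_j$, so $d(w_k^{-1}x,q_j)>\varepsilon_j$ by \eqref{far}.

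Moreover, for $x\in N$ and $k\neq l$,
\begin{equation}\label{sep}
D(w_k^{-1}x,w_l^{-1}x)=d(w_k^{-1}x,w_l^{-1}x)+d(w_k,w_l)\geq\delta-2d(x,y)>\delta/2.
\end{equation}

\smallskip
\emph{Step 4: $M$ is dense in $N$.} Every nonempty open subset of $N$ contains a left translate $Y'$ of some $Y_L$. We claim that, for each $j>J'$, the set $w_k^{-1}Y'$ meets $H_j$ for only finitely many $k$.

Otherwise, along a subsequence, there are $x_k\in Y'$ with $x_k\to x\in Y'$ and $h_k:=w_k^{-1}x_k\in H_j$. Since $w_k=x_kh_k^{-1}$, left invariance gives
\begin{align*}
d(w_k^{-1}x,q_j)&\leq d(h_k,q_j)+d(x_k,x),\\
d(w_k,xq_j^{-1})&\leq d(h_k^{-1},q_j^{-1})+d(x_kq_j^{-1},xq_j^{-1}).
\end{align*}
The two right-hand sides add up to at most $\varepsilon_j+o(1)$. Hence, along this subsequence, $D(w_k^{-1}x,w_l^{-1}x)\leq2\varepsilon_j+o(1)$ as $k,l\to\infty$. As $2\varepsilon_j<\delta/2$, this contradicts \eqref{sep}.

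By the claim and \eqref{miss}, for large $k$ the set $w_k^{-1}Y'$ lies in $O$ and misses $H_1,\dots,H_L$. By \eqref{good} it meets $C\cap O$. Therefore $Y'$ meets $w_k(C\cap O)\subseteq M$.
\end{proof}

\begin{theorem}\label{thmideal}
Assume $\cov(\Mwf)=\cfrak$. There are $A_0,A_1\in\Mwf^*(G)$ such that $A_0\cup A_1\notin\Mwf^*(G)$.
\end{theorem}

\begin{proof}
Let $C$ be as in Lemma \ref{lemrigid}. Enumerate $G$ as $\la w_\alpha:\alpha<\cfrak\ra$ and the meager $F_\sigma$ sets as $\la M_\alpha:\alpha<\cfrak\ra$. Let $K_\alpha$ be the $\sigma$-compact set associated with $M_\alpha$. We choose $z_\alpha^0,z_\alpha^1,a_\alpha\in G$ and $i_\alpha\in\{0,1\}$ such that, for all $\alpha,\beta<\cfrak$,
\begin{enumerate}[(i)]
\item $z^0_\alpha K_\alpha\cap z^1_\beta K_\beta=\emptyset$;
\item $a_\alpha\in w_\alpha C$;
\item $a_\alpha\notin z_\beta^{i_\alpha}M_\beta$.
\end{enumerate}

At stage $\alpha$, choose $z_\alpha^0$ and then $z_\alpha^1$. We take $z^i_\alpha$ outside all sets $z_\beta^{1-i}K_\beta K_\alpha^{-1}$ for which $z_\beta^{1-i}$ is already defined, and outside all $a_\beta M_\alpha^{-1}$ with $\beta<\alpha$. By Fact \ref{factlc}, these are fewer than $\cov(\Mwf)$ meager sets. This choice preserves (i), and it preserves (iii) for the earlier points $a_\beta$.

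By (i), there is $i=i_\alpha$ such that $w_\alpha\notin z_\beta^iK_\beta$ for all $\beta\leq\alpha$. Then $z_\beta^iM_\beta\cap w_\alpha C$ is meager in the Polish space $w_\alpha C$ for each $\beta\leq\alpha$. Pick $a_\alpha\in w_\alpha C$ outside all these sets. This completes the recursion.

Let $A_i:=\{a_\alpha:i_\alpha=i\}$. By (iii), $z_\beta^i\notin A_iM_\beta^{-1}$. Every meager set is contained in some $M_\beta^{-1}$, so $A_i\in\Mwf^*(G)$. By (ii), $(A_0\cup A_1)C^{-1}=G$.
\end{proof}

\section{The Baire space and the cardinal invariants of $\SN(G)$}\label{SecBaire}

We turn to Theorem \ref{mainB}. The tree of Section \ref{SecGMS} does not suffice here, because $r_{t\cat k}$ tends to $0$ with $k$. We need a tree in which all successors of a node split again at a common scale. If $d$ is complete, one obtains it by translating a single configuration. In general, the branches of such a tree need not converge in $G$. The way out is the following observation.

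\begin{lemma}\label{lemconj}
Let $A\subseteq G$ and $\delta>0$. Assume that $B(\delta)\subseteq A$ and that $A$ is not $\delta$-bounded. Then, for every $b\in G$, at least one of $b^{-1}Ab$ and $bAb^{-1}$ is not $\delta$-bounded.
\end{lemma}

\begin{proof}
Suppose that $b^{-1}Ab\subseteq FB(\delta)$ and $bAb^{-1}\subseteq F'B(\delta)$, with $F,F'$ finite. Then
\[A\subseteq(bFb^{-1})(bB(\delta)b^{-1})\subseteq(bFb^{-1})(bAb^{-1})\subseteq(bFb^{-1})F'B(\delta),\]
so $A$ is $\delta$-bounded.
\end{proof}

The point of the next lemma is that $\eta$ does not depend on $U$, and $\delta$ does not depend on $j$.

\begin{lemma}\label{lemstep}
Assume that $G$ is not locally compact. For every neighborhood $V$ of $1$ there is $\eta=\eta(V)>0$ with the following property. For every neighborhood $U$ of $1$ there are $\delta>0$, $b_j\in V$ and $a_{j,k}\in U$ $(j,k<\omega)$ such that
\[d(a_{j,k}b_j,\,a_{j',k'}b_{j'})\geq
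\begin{cases}
\eta&\text{if }j\neq j',\\
\delta&\text{if }j=j'\text{ and }k\neq k'.
\end{cases}\]
\end{lemma}

\begin{proof}
We may assume that $V$ is symmetric. By Lemma \ref{twosided} there are $\eta>0$ and $c_j\in V$ such that $\la c_j:j<\omega\ra$ and $\la c_j^{-1}:j<\omega\ra$ are both $3\eta$-separated.

Given $U$, take a symmetric neighborhood $A$ of $1$ with $A^2\subseteq U$. By Fact \ref{factlc}, some $\delta>0$ satisfies the hypotheses of Lemma \ref{lemconj}. Pass to a subsequence of the $c_j$ and, if necessary, invert all its terms. This gives a $3\eta$-separated sequence $\la b_j:j<\omega\ra$ in $V$ such that no $b_j^{-1}Ab_j$ is $\delta$-bounded. By left invariance, no $Ab_j$ is $\delta$-bounded.

For each $j$, choose $a_{j,k}\in A$ such that $\la a_{j,k}b_j:k<\omega\ra$ is $\delta$-separated. By Ramsey's theorem, we may assume that this sequence either is $\eta$-separated or has all its distances less than $\eta$.

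Suppose that the first alternative holds for some $j^*$. Reindex $\la a_{j^*,k}:k<\omega\ra$ by $\omega\times\omega$, and use $b_{j^*}$ in place of every $b_j$. The conclusion then holds with $\delta=\eta$.

Otherwise, replace $a_{j,k}$ by $a_{j,0}^{-1}a_{j,k}\in U$. By left invariance, each sequence $\la a_{j,k}b_j:k<\omega\ra$ remains $\delta$-separated, and it now lies in $B(b_j,\eta)$. These balls are at distance at least $\eta$ from each other.
\end{proof}

We give $\omega^\omega$ its usual complete metric.

\begin{theorem}\label{thmBaire}
If $G$ is not locally compact, then there are a closed set $X\subseteq G$ and a uniformly continuous homeomorphism $\varphi\colon(X,d)\to\omega^\omega$.
\end{theorem}

\begin{proof}
\emph{Step 1: two trees of open sets.} For $t\in\omega^{<\omega}$ of even length we define open sets $P_t,Q_t$ and points $g_t\in P_t$, $h_t\in Q_t$. Start with $P_\emptyset=Q_\emptyset=G$ and $g_\emptyset=h_\emptyset=1$.

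Given these objects for $t$, apply Lemma \ref{lemstep} to
\[V:=h_t^{-1}Q_t\quad\text{and}\quad U:=h_t^{-1}g_t^{-1}P_th_t.\]
We get $\eta_t:=\eta(h_t^{-1}Q_t)$, a real $\delta_t>0$, and elements $b_j\in V$ and $a_{j,k}\in U$. For $s=t\cat j\cat k$ put
\[g_s:=g_th_ta_{j,k}h_t^{-1}\in P_t,\qquad h_s:=h_tb_j\in Q_t.\]
Then $g_sh_s=g_th_t\,a_{j,k}b_j$. Let $\theta:=\min\{\eta_t,\delta_t\}/8$. Choose open sets $P_s\ni g_s$ and $Q_s\ni h_s$ of $D$-diameter at most $2^{-|s|}$, with closures contained in $P_t$ and $Q_t$ respectively, such that
\[P_s\subseteq g_sh_sB(\theta)h_s^{-1}\quad\text{and}\quad Q_s\subseteq h_sB(\theta).\]
Thus $P_sQ_s\subseteq B(g_sh_s,2\theta)$. Since $h_s$ does not depend on $k$, we can and do choose $Q_s$ independently of $k$. Consequently, $\eta_s$ does not depend on $k$.

\smallskip
\emph{Step 2: the set $X$.} For $e\in\omega^\omega$, the completeness of $D$ gives unique points $g_e\in\bigcap_nP_{e\res2n}$ and $h_e\in\bigcap_nQ_{e\res2n}$. They depend continuously on $e$. Put $p_e:=g_eh_e$ and $X:=\{p_e:e\in\omega^\omega\}$.

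For $t$ of even length, let $\rho_t:=\eta_t/2$ and $\rho_{t\cat j}:=\delta_t/2$. By Lemma \ref{lemstep}, left invariance and the choice of $\theta$, the following hold for every $t\in\omega^{<\omega}$:
\begin{enumerate}[(a)]
\item if $t$ is the longest common initial segment of $e\neq e'$, then $d(p_e,p_{e'})\geq\rho_t$;
\item $\rho_{t\cat k}$ does not depend on $k$.
\end{enumerate}
In particular, $e\mapsto p_e$ is injective.

\smallskip
\emph{Step 3: the map $\varphi$.} By (b), there are natural numbers $n_t$ with $2^{-n_t}\leq\rho_t$ such that $\ell_t:=n_{t\cat k}-n_t$ is positive and independent of $k$. Fix bijections $\sigma_t\colon\omega\to\omega^{\ell_t}$ and define
\[\varphi(p_e):=\sigma_{\emptyset}(e(0))\cat\sigma_{e\res1}(e(1))\cat\sigma_{e\res2}(e(2))\cat\cdots.\]
The map $e\mapsto\varphi(p_e)$ is a homeomorphism of $\omega^\omega$. So $\varphi$ is a bijection and $\varphi^{-1}$ is continuous.

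Suppose that $0<d(p_e,p_{e'})<2^{-n_\emptyset-m}$, and let $t$ be as in (a). Then $n_t-n_\emptyset>m$, and $\varphi(p_e)$ and $\varphi(p_{e'})$ agree on their first $n_t-n_\emptyset$ coordinates. Hence $\varphi$ is uniformly continuous.

Finally, suppose that $x_i\in X$ and $x_i\to x\in G$. Then $\la\varphi(x_i):i<\omega\ra$ is Cauchy, so it has a limit $y$, and $x=\varphi^{-1}(y)\in X$. Thus $X$ is closed.
\end{proof}

For $X$ and $\varphi$ as above, fix reals $\gamma_0>\gamma_1>\cdots$ tending to $0$ such that
\begin{equation}\label{modulus}
\text{$x\mapsto\varphi(x)(n)$ is constant on $X\cap B(g,\gamma_n)$, for all $g\in G$ and $n<\omega$.}
\end{equation}

\begin{theorem}\label{thmcard}
Let $G$ be an uncountable Polish group.
\begin{enumerate}[(i)]
\item If $G$ is not locally compact, then $\non(\SN(G))=\cov_G=\cov(\Mwf)$ and $\non(\Mwf)\leq\cov(\SN(G))$.
\item If $G$ is locally compact, then $\non(\SN(G))=\cov_G=\non(\SN)$ and $\cov(\SN(G))=\cov(\SN)$.
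\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $A\in\SN(G)$. Splitting $\omega$ into infinitely many infinite sets, we find $g_n\in G$ such that each point of $A$ lies in $B(g_n,\gamma_n)$ for infinitely many $n$. By \eqref{modulus}, there is $y_A\in\omega^\omega$ that agrees infinitely often with $\varphi(x)$ for every $x\in A\cap X$.

Let $F$ witness the characterization of $\cov(\Mwf)$ in Fact \ref{factEd}. Then $\varphi^{-1}[F]\notin\SN(G)$, so $\non(\SN(G))\leq\cov(\Mwf)$. Lemma \ref{basic}(c) now gives both equalities.

If $\mathcal A\subseteq\SN(G)$ covers $G$, then every member of $\omega^\omega$ agrees infinitely often with some $y_A$, $A\in\mathcal A$. So $|\mathcal A|\geq\non(\Mwf)$ by Fact \ref{factEd}.

(ii) The group $G$ contains a copy of $2^\omega$ and is a countable union of continuous images of $2^\omega$. Continuous maps on compact metric spaces are uniformly continuous. Hence $\SN(G)$ and $\SN$ have the same uniformity and the same covering number. By (S2), $\non(\SN(G))\leq\cov_G$, and Lemma \ref{basic}(c) gives the converse.
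\end{proof}

A metric space has the \emph{small ball property} \cite{BeK} if, for every $\varepsilon>0$, it is covered by a sequence of balls whose radii are less than $\varepsilon$ and tend to $0$. The group $G$ is \emph{$o$-bounded} (or Menger-bounded) if, for any neighborhoods $U_n$ of $1$, there are finite sets $F_n$ with $G=\bigcup_nF_nU_n$.

\begin{corollary}\label{corsbp}
For a Polish group $G$, the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is locally compact.
\item $G$ is $o$-bounded.
\item $(G,d)$ has the small ball property.
\end{enumerate}
\end{corollary}

\begin{proof}
(i)$\Rightarrow$(ii) holds because $G$ is then $\sigma$-compact. For (ii)$\Rightarrow$(iii), use $U_n:=B(\varepsilon/(n+2))$.

Suppose that $G$ is not locally compact, and consider a sequence of balls whose radii are less than $\gamma_0$ and tend to $0$. Only finitely many of them have radius in $(\gamma_{n+1},\gamma_n]$. By \eqref{modulus}, some $y(n)\in\omega$ differs from $\varphi(x)(n)$ for all $x\in X$ in those balls. Then $\varphi^{-1}(y)$ is not covered.
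\end{proof}

The last consequence combines Theorem \ref{thmcard} with Rothberger's classical construction of a concentrated set from an unbounded family.

\begin{corollary}\label{corcof}
If $G$ is not locally compact, then $\add(\Mwf)<\cof(\SN(G))$. In particular, $\aleph_1<\cof(\SN(G))$.
\end{corollary}

\begin{proof}
Suppose that $\{A_\alpha:\alpha<\kappa\}$ is cofinal in $\SN(G)$ and $\kappa\leq\add(\Mwf)$. By Theorem \ref{thmcard},
\[\add(\Mwf)\leq\bfrak\leq\non(\Mwf)\leq\cov(\SN(G))\leq\kappa.\]
So $\kappa=\bfrak=\add(\Mwf)\leq\cov(\Mwf)$.

Take a copy $Y\subseteq G$ of $2^\omega$ and a countable dense $Q\subseteq Y$, and identify $Y\smallsetminus Q$ with $\omega^\omega$ by a homeomorphism. Let $\la f_\alpha:\alpha<\kappa\ra$ be $\leq^*$-increasing and unbounded. The set $\{x\in\omega^\omega:f_\alpha\leq x\}$ contains a copy of $2^\omega$, so by Lemma \ref{basic}(b) it has a member $x_\alpha\notin A_\alpha$. Let $A:=\{x_\alpha:\alpha<\kappa\}$.

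Given radii $\varepsilon_n$, cover $Q$ by open balls of radii $\varepsilon_{2n}$. What remains of $Y$ is a compact, hence bounded, subset of $\omega^\omega$. It contains fewer than $\kappa$ points of $A$, and by Lemma \ref{basic}(a) these are covered by balls of radii $\varepsilon_{2n+1}$. So $A\in\SN(G)$, but $A$ is contained in no $A_\alpha$.
\end{proof}

\section{Open problems}\label{SecQ}

The equality $\Mwf^*(G)=\SN(G)$ holds in all Polish groups under Borel's Conjecture, and only in the locally compact ones under $\cov(\Mwf)=\dfrak$. We do not know what happens between these cases.

\begin{question}
Among Polish groups that are not locally compact, is it consistent that $\Mwf^*(G)=\SN(G)$ holds for one group and fails for another? Does $\bfrak=\aleph_1$ make it fail for all of them?
\end{question}

\begin{question}
Does $\cov(\Mwf)=\dfrak$ suffice in Theorem \ref{thmideal}?
\end{question}

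Theorem \ref{mainB} computes the uniformity of $\SN(G)$ exactly. For the other three characteristics we ask the following.

\begin{question}
If $G$ is not locally compact, must $\SN(G)$ and $\SN(\mathbb Z^\omega)$ have the same additivity, covering number and cofinality?
\end{question}

\end{document}
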